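\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\newcommand{\FO}{{\rm FO}}
\newcommand{\Mon}{{\sf Mon}}
\newcommand{\AC}{{\sf AC}^0}
\newcommand{\TC}{{\sf TC}^0}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Ball}{{\rm Ball}}
\newcommand{\code}[1]{\langle #1\rangle}

\title{Logical Languages of Hard Attention Encoders:\\ A Dichotomy for Binary Numerical Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transformer encoders with unique hard attention (UHATs) accept every language definable in first-order logic with order and arbitrary unary numerical predicates, but they miss some languages in $\AC$, where predicates of all arities are available. We determine exactly which hereditary classes of \emph{binary} numerical predicates can be added to this logic. UHATs accept all the resulting languages if and only if the class, taken with the order, has bounded twin-width; equivalently, if and only if it has $2^{O(n)}$ members of size $n$. For example, one can add any finite set of monotone numerical functions, or a second order that avoids a fixed pattern, but not an arbitrary second order. The positive direction rests on showing that local types evolve aperiodically along a contraction sequence. We also show that encoders with average hard attention (AHATs) cannot handle an arbitrary binary predicate. Hence some language in non-uniform $\AC$, and so in $\TC$, is accepted by no AHAT.
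\end{abstract}

\section{Introduction}

A transformer encoder \cite{Vaswani} processes all positions of a word in parallel, through a fixed number of attention layers. A standard way to measure what such a network can do is to ask which formal languages it accepts. For \emph{unique hard attention transformers} (UHATs), where each position attends to one position per layer, the answer lies inside the circuit class $\AC$ \cite{HAF}. This class consists of the languages definable in first-order logic (FO) with arbitrary numerical predicates, that is, relations on positions that depend only on the length of the word \cite{Immerman}.

Barcel\'o, Kozachinskiy, Lin and Podolskii \cite{BKLP} located UHATs between two such logics. They proved that UHATs accept all languages of $\FO(\Mon)$, which has the order and arbitrary \emph{unary} numerical predicates, and that UHATs do not accept all of $\AC$. The gap begins at arity two. Palindromes, for instance, are defined with the binary predicate $x+y=n-1$ and are accepted by a UHAT, although they are not in $\FO(\Mon)$. \emph{Which binary numerical predicates can be added to $\FO(\Mon)$ without leaving the class of UHAT languages?}

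We answer this question for all hereditary classes of predicates, meaning classes closed under deleting positions. The dividing line is \emph{twin-width} \cite{tww1}. If the predicates, together with the order, have bounded twin-width, then every first-order sentence that uses them can be evaluated by a UHAT. Otherwise some sentence cannot. By a theorem of Bonnet et al.\ \cite{tww4}, the condition can be checked by counting: the class must have $2^{O(n)}$ members of size $n$. So the admissible binary predicates are those that, like unary ones, carry $O(n)$ bits on any $n$ positions. The theorem of \cite{BKLP} for $\FO(\Mon)$ is the case of the bare order, which has twin-width $0$.

The proof in \cite{BKLP} passes through Kamp's theorem, which replaces quantifiers by temporal operators along the word. With binary predicates there is no single line along which to move. We use the tree of a contraction sequence instead. The known model-checking algorithm for bounded twin-width updates local types along this tree in linearly many sequential steps. Our main observation is that, with a suitable numbering of nearby parts, all these updates belong to one finite \emph{aperiodic} monoid. Their composition along a branch is then first-order definable in the tree, and a constant number of attention layers computes it for all branches at once.

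We also consider \emph{average hard attention transformers} (AHATs). The positive result carries over to them. On the other hand, one unrestricted binary predicate and two existential quantifiers already define a language that no AHAT accepts. This answers the question from \cite{BKLP} of whether some language in $\TC$ is out of reach for AHATs. As in that paper, circuit classes are non-uniform here.

\paragraph{Related work.}
The conference version of \cite{BKLP} observes that $\FO(\Mon)$ may be evaluated along any prescribed reordering of the positions, which gives palindromes; see also the survey \cite{LB}. To our knowledge, this is the strongest earlier logical lower bound for UHATs over finite alphabets, and Section~\ref{sec:apps} shows that our result strictly extends it. Yang, Chiang and Angluin \cite{YCA} prove that masked UHATs whose positional encodings have finite image accept exactly $\FO(\Mon)$. Related variants are studied in \cite{Jerad,Ryvkin}, and numerical inputs in \cite{BKLZ}.

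Linear-time model checking along a contraction sequence is due to Bonnet, Kim, Thomass\'e and Watrigant \cite{tww1}. We take local types, their composition and update properties, and the idea of keeping only the parts near each contraction from Gajarsk\'y, Pilipczuk, Przybyszewski and Toru\'nczyk \cite{GPPT}. What we add is aperiodicity and the resulting constant-depth evaluation. Exponentially scaled attention scores appear in \cite{BKLP,Ryvkin}. Our lower bound for UHATs develops the approximate majority argument of \cite{BKLP}, and its use of two orders is in the spirit of Schweikardt and Schwentick \cite{SS}. The lower bound for AHATs uses the sign-pattern counting method of \cite{GJ,BMM}.

\paragraph{Proviso.}
The central argument is in Section~\ref{sec:main}. The two lower bounds and two auxiliary lemmas are proved in the appendix.

\section{Background notions and known results}

We write $[n]=\{0,\dots,n-1\}$.

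\subsection{Transformer encoders and their languages}

We use the model of \cite{BKLP}. A layer maps a sequence $\vb_0,\dots,\vb_{n-1}$ of vectors in $\R^m$ to another sequence of length $n$.

\paragraph{Standard layers.} Such a layer has affine maps $A,B\colon\R^m\to\R^m$ and $C\colon\R^{2m}\to\R^{m'}$. Let $J_i$ be the set of positions $j$ that maximize the score $\langle A\vb_i,B\vb_j\rangle$. The output at position $i$ is $C(\vb_i,\mathbf a_i)$. With \emph{unique} hard attention, $\mathbf a_i=\vb_{\min J_i}$. With \emph{average} hard attention, $\mathbf a_i$ is the mean of the $\vb_j$ over $j\in J_i$, and a layer may also be \emph{masked}, so that only positions $j\le i$ compete.

\paragraph{ReLU layers.} Such a layer replaces one fixed coordinate $z$ of every vector by $\max\{0,z\}$.

\paragraph{Acceptance.} A UHAT (or AHAT) is a finite sequence of ReLU layers and standard layers with unique (or average) hard attention. It comes with a letter embedding $f$, an arbitrary positional encoding $p$, and a vector $\mathbf t$. On a word $a_0\cdots a_{n-1}\in\Sigma^+$, the input at position $i$ is $f(a_i)+p(i,n)$. The encoder accepts $L$ if the inner product of $\mathbf t$ with the output at position $0$ is positive for words in $L$ and negative for all other words.

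\subsection{First-order logic with numerical predicates}

A word of length $n$ is a structure on $[n]$ with the order $<$ and a unary relation $P_a$ for each letter $a$. A \emph{numerical predicate} assigns to each $n$ a relation on $[n]$. The logic $\FO(\Mon)$ is FO on words with arbitrary unary numerical predicates.

A \emph{binary structure} is a finite structure over a finite signature of relations of arity at most two. A \emph{numerical structure} is a sequence $\fA=(\fA_n)_{n\ge1}$ of binary structures over one signature, where $\fA_n$ has domain $[n]$.

A binary structure is \emph{ordered} if one of its relations is a linear order $<$. We then identify its domain with $[n]$ in the natural order. A class $\cC$ of ordered binary structures over one signature is \emph{hereditary} if it is closed under induced substructures. We always assume that $\cC$ is infinite, so that it has members of every size. Its \emph{growth} is the number of its members with domain $[n]$, as a function of $n$.

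A language is \emph{definable in $\FO(\Mon,\cC)$} if there is a numerical structure $\fA$, with $\fA_n\in\cC$ for all $n$, such that the language is defined by an $\FO(\Mon)$ sentence that may also use the relations of $\fA$.

\subsection{Twin-width}

Two disjoint sets $X,Y$ in a binary structure are \emph{homogeneous} if each binary relation contains all or none of $X\times Y$, and all or none of $Y\times X$. The \emph{red graph} of a partition of the domain joins two parts when they are not homogeneous.

A \emph{$d$-sequence} of an $n$-element structure is a sequence of partitions $\cP_0,\dots,\cP_{n-1}$ such that $\cP_0$ consists of singletons, each $\cP_{t+1}$ arises from $\cP_t$ by merging two parts, and every red graph has maximum degree at most $d$. The \emph{twin-width} is the least $d$ for which a $d$-sequence exists. A class or a sequence of structures has \emph{bounded twin-width} if one $d$ works for all its members.

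\begin{example}{\em
Any two disjoint intervals of a linear order are homogeneous, so $([n],<)$ has twin-width $0$. Now add the relation $x+y=n-1$. Grow a prefix and a suffix by one element at a time, alternately, keeping the other positions as singletons. The only possible red edges join the prefix to the suffix and to one singleton. Hence the twin-width is at most $2$. \qed}
\end{example}

\begin{fact}[\cite{tww4}]\label{f:tww}
\begin{enumerate}
\item[(a)] A hereditary class of ordered binary structures has bounded twin-width if and only if its growth is $2^{O(n)}$.
\item[(b)] Let $\mathcal M$ be a class of $0/1$ matrices closed under submatrices, whose number of $n\times n$ members is not $2^{O(n)}$. Then $\mathcal M$ contains one of six families: all permutation matrices; all their complements; or, for one of the four directions up, down, left and right, all matrices obtained from a permutation matrix by propagating every $1$ in that direction.
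\end{enumerate}
\end{fact}

\subsection{Two results on first-order definability}

A finite monoid is \emph{aperiodic} if every element $F$ satisfies $F^m=F^{m+1}$ for all large $m$.

\begin{fact}[\cite{Schutz,MP}]\label{f:aper}
Every language recognized by a finite aperiodic monoid is definable in FO with the order.
\end{fact}

Consider finite labeled trees with ordered siblings, and let $\to$ be one of the four steps \emph{parent}, \emph{child}, \emph{next sibling}, \emph{previous sibling}. The formula $\alpha\,\mathbf U_\to\,\gamma$ holds at a node $u$ if there is a path $u\to u_1\to\dots\to u_l$, with $l\ge1$, such that $\gamma$ holds at $u_l$ and $\alpha$ holds at $u_1,\dots,u_{l-1}$.

\begin{fact}[\cite{Marx}; see also \cite{Libkin}]\label{f:marx}
On these trees, every FO formula with one free variable that uses the labels, the ancestor order and the sibling order is equivalent to a formula built from the labels with Boolean connectives and the four operators $\mathbf U_\to$.
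\end{fact}

\section{$\AC$ languages with binary predicates accepted by UHATs}\label{sec:main}

\subsection{Not all binary predicates can be added}

We begin with the obstruction. By Fact~\ref{f:tww}(b), a class of superexponential growth encodes every permutation of $m$ elements on at most $2m$ positions. One well-chosen permutation is enough to define an iterated approximate majority of $m$ letters. Its value cannot be forced by fixing a small fraction of the word, whereas the output of a UHAT always can be \cite{Hahn}.

\begin{prop}\label{p:neg}
Let $\cC$ be a hereditary class of ordered binary structures whose growth is not $2^{O(n)}$. Some language over $\{0,1\}$ that is definable in $\FO(\Mon,\cC)$ is accepted by no UHAT.
\end{prop}

\subsection{Main result: bounded twin-width is the dividing line}

It turns out that there is no other obstruction.

\begin{theorem}\label{t:main}
For a hereditary class $\cC$ of ordered binary structures, the following are equivalent.
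\begin{enumerate}
\item Every language definable in $\FO(\Mon,\cC)$ is accepted by a UHAT.
\item $\cC$ has bounded twin-width.
\item $\cC$ has growth $2^{O(n)}$.
\end{enumerate}
\end{theorem}

Proposition~\ref{p:neg} gives $1\Rightarrow3$, and Fact~\ref{f:tww}(a) gives $3\Rightarrow2$. For $2\Rightarrow1$ we prove a stronger statement that needs neither heredity nor an order.

A \emph{register} is a real-valued function $r(w,i)$ of a word $w$ and a position $i$. It is \emph{realizable} if some UHAT outputs $r(w,i)$ in a fixed coordinate of position $i$, for all words of length at least $2$. A set of positions, depending on $w$, is realizable if its indicator is.

\begin{prop}\label{p:pos}
Let $\fA$ be a numerical structure of bounded twin-width, and let $U_1,\dots,U_\ell$ be realizable sets of positions. For every FO formula $\phi(x)$ over the relations of $\fA$ and $U_1,\dots,U_\ell$, the set of positions that satisfy $\phi$ is realizable.
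\end{prop}

To obtain $2\Rightarrow1$, let the $U_j$ be the letter predicates and the unary numerical predicates of the given sentence, and regard the sentence as a formula with an unused free variable. If $b$ is the resulting bit, output $2b-1$. On words of length $1$ the correct bit is a function of the letter, and the positional encoding can signal this case.

The positional encodings that the proof adds are rational numbers with $O(n\log n)$ bits.

\subsection{Evaluating formulas on a built-in tree}

An object is \emph{static} if it depends on the word only through its length. We record four closure properties of realizable registers.

\begin{itemize}
\item Static registers and letter indicators are realizable, through $p$ and $f$. Finitely many realizable registers can be held simultaneously, by running their encoders one after another on disjoint coordinates.
\item Affine combinations, $\max$ and $\min$ preserve realizability. For integer-valued $r$, the bit $[r\ge1]$ equals $\min\{1,\max\{0,r\}\}$. So we can compare integer registers, and we can apply any function to registers that range over a fixed finite set.
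\item If $q_l$, $\kappa_l$ and $r$ are realizable, so is $r(w,j_i)$, where $j_i$ is the least maximizer $j$ of $\sum_l q_l(w,i)\kappa_l(w,j)$. This is one standard layer.
\item If $r\ge0$ and a bit $b$ are realizable, so is $rb$. Indeed, let $H_n$ bound $r$ on words of length $n$. The score $(2b(w,i)-1)j$ selects $j=n-1$ when $b=1$ and $j=0$ when $b=0$. Reading the static register $H_nj/(n-1)$ there gives $H_nb$, and $rb=\min\{r,H_nb\}$.
\end{itemize}

We need more than $n$ storage locations. Let $V_n\subseteq[n]\times[c]$ be a static set of \emph{nodes}, where $c$ is a constant. The node $(i,s)$ is kept in \emph{slot} $s$ of position $i$. A function $h(w,v)$ on nodes is realizable if its $c$ slots are, where unused pairs have value $0$. We omit $w$ from now on. All communication between nodes goes through one lemma.

\begin{lemma}\label{l:dom}
Let $a_1,a_2,b_1,b_2$ be static integer-valued functions on nodes, and let $h$ be a realizable function from nodes to $\mathbb N$. Then
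\[
h^*(u)=\max\big(\{0\}\cup\{h(v): a_1(v)\le b_1(u),\ a_2(v)\le b_2(u)\}\big)
\]
is realizable.
\end{lemma}

We use two special cases. First, for a static map $g\colon V_n\to V_n$, every node $u$ can \emph{copy} $h(g(u))$: number the nodes and require $v\le g(u)$ and $-v\le-g(u)$. Second, in a static rooted forest, every node can compute the maximum of $h$ over its proper ancestors, or over its proper descendants. This is because $v$ is a proper ancestor of $u$ exactly when it comes before $u$ in preorder and after $u$ in postorder.

\begin{lemma}\label{l:tree}
Let $T_n$ be a static rooted tree on $V_n$, with a realizable labeling over a fixed finite alphabet. For every FO formula $\psi(u)$ over the labels and the ancestor order, the set of nodes that satisfy $\psi$ is realizable.
\end{lemma}

\begin{proof}
Fix a static sibling order and apply Fact~\ref{f:marx}. We argue by induction on the resulting formula. Labels and Boolean connectives are immediate. The two sibling steps are the parent and child steps of another static forest, which is a disjoint union of paths. So it is enough to treat the parent and child steps in a static forest.

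Let $\delta(v)$ be the depth of $v$, with roots at depth $1$. For a realizable set $\chi$, let ${\rm up}_\chi(u)$ be the largest depth of a proper ancestor of $u$ in $\chi$, or $0$ if there is none. It is realizable by Lemma~\ref{l:dom} applied to $h=\delta\cdot[\chi]$.

The formula $\alpha\,\mathbf U_{\rm parent}\,\gamma$ holds at $u$ if and only if
\[
{\rm up}_\gamma(u)\ge\max\{1,{\rm up}_{\neg\alpha}(u)\}.
\]

The formula $\alpha\,\mathbf U_{\rm child}\,\gamma$ holds at $u$ if and only if some proper descendant $v$ satisfies $\gamma$ and ${\rm up}_{\neg\alpha}(v)\le\delta(u)$. Put $K=|V_n|+1$ and $h(v)=[\gamma(v)]\cdot(K-{\rm up}_{\neg\alpha}(v))$. The condition says that the maximum of $h$ over the proper descendants of $u$ is at least the positive number $K-\delta(u)$. This is realizable by Lemma~\ref{l:dom}.
\end{proof}

\subsection{Using local types to prove the main result}

Let $Q$ be the quantifier rank of $\phi$, and let $d$ bound the twin-width of $\fA$. Put
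\[
\rho=2^Q,\qquad \beta=1+d+\dots+d^{\rho}.
\]
Fix $n$ and a $d$-sequence $\cP_0,\dots,\cP_{n-1}$ of $\fA_n$. These are static. The input word enters only through the \emph{coloring} $U_1,\dots,U_\ell$. When we say that one object is \emph{determined by} some others, we mean that it is their image under a function that may depend on the static data, but not on the coloring or on the tuples under consideration.

\paragraph{Local types.}
Let $\dist_t$ be the distance in the red graph of $\cP_t$. The distance between elements is the distance between their parts, and the distance between tuples is the minimum over their entries. For $X\in\cP_t$, let $X^+$ be the part of $\cP_{t+1}$ that contains $X$. Disjoint supersets of a non-homogeneous pair are non-homogeneous. Therefore $\dist_{t+1}(X^+,Y^+)\le\dist_t(X,Y)$.

For a nonempty tuple $\bar x$, let $\tp^0_t(\bar x)$ consist of the atomic type of $\bar x$ in the colored structure, together with the tuple of parts of $\cP_t$ that contain its entries. Then set
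\[
\tp^{q+1}_t(\bar x)=\Big(\tp^q_t(\bar x),\ \{\tp^q_t(\bar xy):\dist_t(\bar x,y)\le2^q\}\Big).
\]
At time $n-1$ all distances are $0$, so $y$ ranges over the whole domain. By the usual induction on formulas, $\tp^Q_{n-1}(x)$ determines whether $\phi(x)$ holds.

The following is the composition property of \cite{GPPT}.

\begin{lemma}\label{l:comp}
If $\dist_t(\bar x,\bar y)>2^q$, then $\tp^q_t(\bar x\bar y)$ is determined by $\tp^q_t(\bar x)$ and $\tp^q_t(\bar y)$.
\end{lemma}

\paragraph{Codes.}
Types mention actual parts, so the number of types grows with $n$. We replace the parts by small numbers, and the choice of these numbers is what makes the updates aperiodic.

Fix a linear order on $[n]$ in which every part of every $\cP_t$ is an interval. For example, order the leaves of the binary tree of merges from left to right. This orders each $\cP_t$, and the map $X\mapsto X^+$ is nondecreasing. Let $\Ball_t(X)$ be the set of parts at distance at most $\rho$ from $X\in\cP_t$. It has at most $\beta$ elements, which we number $0,1,\dots$ \emph{in increasing order}.

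For $q\le Q$, call a tuple \emph{$(X,t,q)$-close} if each of its entries is at $\dist_t$-distance at most $\rho-2^q$ from $X$. Three properties are immediate.
\begin{itemize}
\item Every element of $X$ is $(X,t,q)$-close.
\item If $\bar x$ is $(X,t,q+1)$-close, then $\bar x$ is $(X,t,q)$-close, and so is $\bar xy$ whenever $\dist_t(\bar x,y)\le2^q$.
\item If $\bar x$ is $(X,t,q)$-close, then it is $(X^+,t+1,q)$-close.
\end{itemize}
By the second property and induction, the type $\tp^q_t(\bar x)$ of an $(X,t,q)$-close tuple mentions only parts in $\Ball_t(X)$. Replacing these parts by their numbers gives the \emph{code} $\code{\bar x}^q_{X,t}$. Given $X$ and $t$, the code and the type determine each other.

Codes of $k$-tuples lie in finite sets that do not depend on $n$:
\[
\Theta^{k,0}={\rm At}_k\times[\beta]^k,\qquad
\Theta^{k,q+1}=\Theta^{k,q}\times2^{\Theta^{k+1,q}},
\]
where ${\rm At}_k$ is the set of atomic types of $k$-tuples.

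\paragraph{The update monoids.}
We define sets $M^{k,q}$ of maps from $\Theta^{k,q}$ to itself. The set $M^{k,0}$ consists of the maps
\[
(\alpha,i_1,\dots,i_k)\mapsto(\alpha,\mu(i_1),\dots,\mu(i_k)),
\]
where $\mu\colon[\beta]\to[\beta]$ is nondecreasing. The set $M^{k,q+1}$ consists of the maps
\begin{equation}\label{e:step}
(\theta,S)\mapsto\big(f(\theta),\ h[S]\cup g(\theta)\big),
\end{equation}
where $f\in M^{k,q}$, $h\in M^{k+1,q}$, and $g\colon\Theta^{k,q}\to2^{\Theta^{k+1,q}}$ is arbitrary. Here $h[S]$ is the image of $S$ under $h$.

\begin{lemma}\label{l:aper}
Each $M^{k,q}$ is a finite aperiodic monoid under composition.
\end{lemma}

\begin{proof}
We use induction on $q$, for all $k$ at once. Nondecreasing maps form a monoid. For such a map $\mu$, each sequence $i,\mu(i),\mu^2(i),\dots$ is monotone, so $\mu^\beta=\mu^{\beta+1}$. This settles $q=0$.

For $q+1$, the identity has the form \eqref{e:step}. Applying the map given by $(f,h,g)$ and then the one given by $(f',h',g')$ yields the map given by $f'f$, $h'h$ and $\theta\mapsto h'[g(\theta)]\cup g'(f(\theta))$. So $M^{k,q+1}$ is a monoid. The $m$th power of \eqref{e:step} is
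\[
(\theta,S)\mapsto\Big(f^m(\theta),\ h^m[S]\cup\bigcup_{i+j=m-1}h^i\big[g(f^j(\theta))\big]\Big).
\]
Choose $\omega$ with $f^\omega=f^{\omega+1}$ and $h^\omega=h^{\omega+1}$. The term indexed by $(i,j)$ depends only on $(\min\{i,\omega\},\min\{j,\omega\})$. For every $m>2\omega$, these pairs range over the same set, namely the pairs in $\{0,\dots,\omega\}^2$ with at least one entry equal to $\omega$. Hence all powers with $m>2\omega$ coincide.
\end{proof}

We now show that one merge acts on codes by an element of this monoid, and that this element depends only on nearby types of \emph{smaller rank}. Fix $t<n-1$ and $X\in\cP_t$. Let
\[
N=\{Y\in\cP_t:Y^+\in\Ball_{t+1}(X^+)\},\qquad
D_q=\big(\{\tp^r_t(y):y\in Y\}\big)_{r<q,\ Y\in N}.
\]
Only one merge happens at this step, so $|N|\le\beta+1$.

\begin{lemma}\label{l:upd}
For all $q\le Q$ and $k\ge1$ the following hold.
\begin{enumerate}
\item[(a)] For $(X^+,t+1,q)$-close $k$-tuples $\bar x$, the type $\tp^q_{t+1}(\bar x)$ is determined by $\tp^q_t(\bar x)$ and $D_q$.
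\item[(b)] There is a map $F^{k,q}\in M^{k,q}$, determined by $D_q$, such that every $(X,t,q)$-close $k$-tuple $\bar x$ satisfies
\[
\code{\bar x}^q_{X^+,t+1}=F^{k,q}\big(\code{\bar x}^q_{X,t}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $q$, for all $k$ at once. For $q=0$, the atomic type is unchanged and each part $Y$ is replaced by $Y^+$, which gives (a). The map $Y\mapsto Y^+$ sends $\Ball_t(X)$ into $\Ball_{t+1}(X^+)$ and is nondecreasing. Extend the induced map on numbers to a nondecreasing map on $[\beta]$, by repeating its last value. This gives (b).

For the step, let $\bar x$ be $(X^+,t+1,q+1)$-close. The first component of $\tp^{q+1}_{t+1}(\bar x)$ is covered by the induction hypothesis. The second is the union of
\begin{align*}
{\rm Old}&=\{\tp^q_{t+1}(\bar xy):\dist_t(\bar x,y)\le2^q\},\\
{\rm New}&=\{\tp^q_{t+1}(\bar xy):\dist_{t+1}(\bar x,y)\le2^q<\dist_t(\bar x,y)\}.
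\end{align*}
All the tuples $\bar xy$ here are $(X^+,t+1,q)$-close. By (a) for $q$, the set ${\rm Old}$ is determined by $D_q$ and the second component of $\tp^{q+1}_t(\bar x)$.

We claim that ${\rm New}$ is determined by $\tp^q_t(\bar x)$ and $D_{q+1}$. The elements $y$ in its definition form a union of parts $Y\in\cP_t$. These parts lie in $N$, and which parts they are depends only on the parts containing $\bar x$, which are recorded in $\tp^q_t(\bar x)$. For each such $Y$, Lemma~\ref{l:comp} shows that $\{\tp^q_t(\bar xy):y\in Y\}$ is determined by $\tp^q_t(\bar x)$ and $\{\tp^q_t(y):y\in Y\}$. The last set is part of $D_{q+1}$. Applying (a) for $q$ to the tuples $\bar xy$ proves the claim, and with it (a) for $q+1$.

For (b), suppose that $\bar x$ is $(X,t,q+1)$-close, with code $(\theta,S)$. Then $\bar x$ and the tuples $\bar xy$ in the definition of ${\rm Old}$ are $(X,t,q)$-close. By (b) for $q$, the first component of the new code is $F^{k,q}(\theta)$, and the set of codes of ${\rm Old}$ is $F^{k+1,q}[S]$. By the claim, the set of codes of ${\rm New}$ is $g(\theta)$ for a function $g$ determined by $D_{q+1}$. We put $g(\theta)=\emptyset$ for any $\theta$ that does not arise. The resulting map has the form \eqref{e:step}.
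\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pos}]
We build a tree of linear size, label it with update maps, and compose the labels using Lemma~\ref{l:tree}.

\smallskip\noindent\emph{The tree.}
For $t\ge1$, let $Z_t$ be the part created at time $t$. The nodes of $T_n$ are the pairs $(\{x\},0)$ for $x\in[n]$, and the pairs $(X,t)$ with $t\ge1$ and $X\in\Ball_t(Z_t)$. There are at most $(\beta+1)n$ of them, so they fit into $\beta+1$ slots. We store $(\{x\},0)$ at position $x$ and call it the leaf $x$.

The parent of $(X,s)$ is the node $(X',s')$ with $X\subseteq X'$ and the least $s'>s$. The root is $([n],n-1)$. The nodes whose part contains $x$ form the path from the leaf $x$ to the root. Thus the leaves below or equal to $(X,s)$ are exactly the elements of $X$.

Nothing changes between nodes. Suppose that $X\in\cP_t$ and $(X,t)$ is not a node. Then $Z_t\notin\Ball_t(X)$, so $X\in\cP_{t-1}$. Since distances do not increase, neither of the two merged parts is in $\Ball_{t-1}(X)$. Whether two parts are joined in the red graph depends on these two parts alone. Hence $\Ball_{t-1}(X)$ and $\Ball_t(X)$ have the same parts and the same red edges. By induction on $q$, every $(X,t,q)$-close tuple has the same type at times $t-1$ and $t$, and so it has the same code.

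It follows that for every $X\in\cP_t$ there is a latest node $(X,s)$ with $s\le t$, and that the elements of $X$ have the same codes at times $s$ and $t$. We say that this node \emph{represents} $(X,t)$.

\smallskip\noindent\emph{The labels.}
For a node $u=(X,s)$, put
\[
S^q(u)=\{\code{x}^q_{X,s}:x\in X\}\subseteq\Theta^{1,q}.
\]
If $u$ has parent $(X',t+1)$, then $u$ represents $(X,t)$ and $X'=X^+$. Let $F^q(u)\in M^{1,q}$ be the map $F^{1,q}$ given by Lemma~\ref{l:upd}(b) for $X$ and $t$. For every $x\in X$, it sends the code of $x$ at $u$ to the code of $x$ at the parent of $u$. At the root, let $F^q$ be the identity.

We show by induction on $q=0,\dots,Q$ that $F^q$ and $S^q$ are realizable.

The label $F^q(u)$ is determined by $D_q$. In turn, $D_q$ is determined by the sets $S^r(v)$, for $r<q$, at the at most $\beta+1$ nodes $v$ that represent the pairs $(Y,t)$ with $Y\in N$. These nodes are static functions of $u$, so $u$ can copy the sets by Lemma~\ref{l:dom}. The function that turns the copied sets into $F^q(u)$ depends only on $n$ and $u$. Its domain and range are finite and independent of $n$, so it is one of finitely many functions, and its name is a static label of $u$. Hence $F^q$ is realizable.

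The red graph at time $0$ has no edges. So the code of $x$ at its leaf depends only on the atomic type of $x$, and it is realizable too. Label each node with $F^q$, and each leaf also with this code.

For $\theta,\theta'\in\Theta^{1,q}$, consider the set of words $F_1\cdots F_l$ over the alphabet $M^{1,q}$ such that $(F_l\circ\dots\circ F_1)(\theta)=\theta'$. By Lemma~\ref{l:aper} and Fact~\ref{f:aper}, it is defined by an FO sentence. Relativize this sentence to the path from a leaf $x$ up to, but excluding, a node $u$. Take the disjunction over the possible codes $\theta$ at $x$, and treat the case $x=u$ directly. We obtain an FO formula $\chi^q_{\theta'}(x,u)$ on the labeled tree, independent of $n$, which says that $x$ is a leaf below or equal to $u$ whose code at $u$ is $\theta'$. Now $\theta'\in S^q(u)$ if and only if $\exists x\,\chi^q_{\theta'}(x,u)$. By Lemma~\ref{l:tree}, $S^q$ is realizable. This completes the induction.

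\smallskip\noindent\emph{The output.}
Apply Lemma~\ref{l:tree} to the formulas $\exists u\,({\rm root}(u)\wedge\chi^Q_{\theta'}(x,u))$. They give each leaf $x$ its code at the root, that is, $\tp^Q_{n-1}(x)$. This determines whether $\phi(x)$ holds, and the leaf is stored at position $x$. The numbers of layers and coordinates used do not depend on $n$.
\end{proof}

\subsection{Applications of the main result}\label{sec:apps}

\paragraph{Monotone numerical functions.}
A \emph{monotone numerical function} assigns to each $n$ a partial function from $[n]$ to $[n]$ that is nondecreasing or nonincreasing. Examples are $n-1-x$, $2x$, $x^2$, $\lfloor\log_2x\rfloor$, and $x+s(n)$ for an arbitrary $s$.

\begin{corollary}\label{c:mono}
Every language definable in $\FO(\Mon)$ extended with the graphs of monotone numerical functions is accepted by a UHAT.
\end{corollary}

\begin{proof}
A sentence uses a fixed number of such functions. The ordered structures carrying that many monotone partial functions form a hereditary class. A monotone partial function on $[n]$ is determined by its direction, its domain and its multiset of values, so there are at most $2\cdot2^n\cdot4^n$ of them. Theorem~\ref{t:main} applies.
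\end{proof}

This covers palindromes and $\{ww:w\in\Sigma^+\}$. It also covers every first-order property of square pictures written row by row, with the horizontal successor, the vertical successor and the reading order all available.

This logic is not contained in $\FO(\Mon)$ under any reordering of positions. Consider the $s\times s$ binary pictures with no two adjacent $1$s, and cut any ordering of the cells in the middle. The cut contains $\Omega(s)$ edges of the grid, hence an induced matching of $\Omega(s)$ edges. Placing $1$s on subsets of their endpoints in the first half gives $2^{\Omega(s)}$ prefixes that are pairwise distinguishable by suffixes. An $\FO(\Mon)$ sentence distinguishes only a constant number of prefixes at any cut, since it is evaluated by a finite automaton that reads the letters and the unary predicates.

\paragraph{A second order.}
Two linear orders on one finite set describe a permutation, and hereditary classes of such structures are the permutation classes. The class of all permutations has growth $n!$, and every other permutation class has growth $2^{O(n)}$ by the Marcus--Tardos theorem \cite{MT}. Theorem~\ref{t:main} therefore gives the following.

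\begin{corollary}
Let $\Pi$ be an infinite permutation class. UHATs accept all languages definable in $\FO(\Mon)$ with a second order drawn from $\Pi$ if and only if $\Pi$ is not the class of all permutations.
\end{corollary}

\paragraph{Nesting different structures.}
The colors in Proposition~\ref{p:pos} can come from earlier applications of the same proposition. So formulas with one free variable can be nested freely, with each level using its own numerical structure of bounded twin-width. One level may use an arbitrary linear order on the positions, which recovers the reordering result of \cite{BKLP}. Other levels may use an arbitrary tree order or an arbitrary planar graph, as these have bounded twin-width \cite{tww1}.

\section{Languages beyond average hard attention}

\subsection{The positive result for AHATs}

There are finitely many words of each length. We can therefore subtract $\eta_nj$ from the score of position $j$ in each attention layer that we built, with $\eta_n>0$ so small that the leftmost maximizer becomes the only maximizer. The two attention mechanisms then agree on these layers.

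Consequently, Proposition~\ref{p:pos} also holds with AHATs in place of UHATs. Its colors may then be defined in the counting logic ${\rm LTL}(\mathbf C,+)$, whose formulas are evaluated position by position by AHATs in \cite{BKLP}.

\subsection{An $\AC$ language accepted by no AHAT}

Averaging does not remove the need for a restriction on binary predicates.

\begin{theorem}\label{t:ahat}
There is a binary numerical predicate $E$ such that no AHAT accepts the language over $\{0,1\}$ defined by
\[
\exists x\,\exists y\,\big(x<y\wedge E(x,y)\wedge P_1(x)\wedge P_1(y)\big).
\]
This holds with arbitrary real weights and positional encodings, with or without masking.
\end{theorem}

The language has depth-two circuits of size $O(n^2)$, so it belongs to $\AC\subseteq\TC$. The predicate $E$ is obtained by counting. The theorem therefore says nothing about the corresponding separation from \emph{uniform} $\TC$, which is conjectured in the recent literature; see \cite{AST}.

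\section{Conclusions and future work}

Among hereditary classes of binary numerical predicates, bounded twin-width is exactly the condition under which the inclusion of $\FO(\Mon)$ in the UHAT languages survives. The positive direction evaluates first-order formulas with one round of tree operations per unit of quantifier rank, and it rests on the aperiodicity of type updates.

Theorem~\ref{t:main} classifies logics, and it does not describe the set of all UHAT languages. Finding such a description remains open. We also leave three more specific questions. Does the dichotomy extend to predicates of higher arity? Can the positional encodings be limited to $O(\log n)$ bits? And where is the dividing line for AHATs? In particular, do they accept all languages definable with an arbitrary second order?

\begin{thebibliography}{99}

\bibitem{Ajtai} M. Ajtai. $\Sigma^1_1$-formulae on finite structures. \emph{Annals of Pure and Applied Logic} 24, 1983.

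\bibitem{AST} A. Altabaa, T. Schnabel, K. Tomlinson. Putting transformer theories to the test. arXiv:2610.32104, 2026.

\bibitem{BKLP} P. Barcel\'o, A. Kozachinskiy, A. W. Lin, V. Podolskii. Logical languages accepted by transformer encoders with hard attention. \emph{ICLR} 2024. arXiv:2310.03817.

\bibitem{BMM} P. Bartlett, V. Maiorov, R. Meir. Almost linear VC-dimension bounds for piecewise polynomial networks. \emph{Neural Computation} 10, 1998.

\bibitem{BKLZ} P. Bergstr\"a{\ss}er, C. K\"ocher, A. W. Lin, G. Zetzsche. The power of hard attention transformers on data sequences: a formal language theoretic perspective. arXiv:2405.16166, 2024.

\bibitem{tww4} \'E. Bonnet, U. Giocanti, P. Ossona de Mendez, P. Simon, S. Thomass\'e, S. Toru\'nczyk. Twin-width IV: ordered graphs and matrices. \emph{Journal of the ACM} 71, 2024. arXiv:2102.03117.

\bibitem{tww1} \'E. Bonnet, E. J. Kim, S. Thomass\'e, R. Watrigant. Twin-width I: tractable FO model checking. \emph{Journal of the ACM} 69, 2022.

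\bibitem{GPPT} J. Gajarsk\'y, M. Pilipczuk, W. Przybyszewski, S. Toru\'nczyk. Twin-width and types. \emph{ICALP} 2022. arXiv:2206.08248.

\bibitem{GJ} P. Goldberg, M. Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning} 18, 1995.

\bibitem{Hahn} M. Hahn. Theoretical limitations of self-attention in neural sequence models. \emph{TACL} 8, 2020.

\bibitem{HAF} Y. Hao, D. Angluin, R. Frank. Formal language recognition by hard attention transformers: perspectives from circuit complexity. \emph{TACL} 10, 2022.

\bibitem{Immerman} N. Immerman. \emph{Descriptive Complexity}. Springer, 1999.

\bibitem{Jerad} S. Jerad, A. Svete, J. Li, R. Cotterell. Unique hard attention: a tale of two sides. arXiv:2503.14615, 2025.

\bibitem{Libkin} L. Libkin. Logics for unranked trees: an overview. \emph{Logical Methods in Computer Science} 2(3), 2006.

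\bibitem{LB} A. W. Lin, P. Barcel\'o. The role of logic and automata in understanding transformers. arXiv:2509.24024, 2025.

\bibitem{MT} A. Marcus, G. Tardos. Excluded permutation matrices and the Stanley--Wilf conjecture. \emph{Journal of Combinatorial Theory, Series A} 107, 2004.

\bibitem{Marx} M. Marx. Conditional XPath. \emph{ACM Transactions on Database Systems} 30(4), 2005.

\bibitem{MP} R. McNaughton, S. Papert. \emph{Counter-Free Automata}. MIT Press, 1971.

\bibitem{Ryvkin} L. Ryvkin. Comparison of different unique hard attention transformer models by the formal languages they can recognize. arXiv:2506.03370, 2025.

\bibitem{Schutz} M. P. Sch\"utzenberger. On finite monoids having only trivial subgroups. \emph{Information and Control} 8, 1965.

\bibitem{SS} N. Schweikardt, T. Schwentick. A note on the expressive power of linear orders. \emph{Logical Methods in Computer Science} 7(4), 2011.

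\bibitem{Vaswani} A. Vaswani et al. Attention is all you need. \emph{NeurIPS} 2017.

\bibitem{Warren} H. E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Transactions of the AMS} 133, 1968.

\bibitem{YCA} A. Yang, D. Chiang, D. Angluin. Masked hard-attention transformers recognize exactly the star-free languages. \emph{NeurIPS} 2024. arXiv:2310.13897.

\end{thebibliography}

\newpage
\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{p:neg}]
We use two known results, in the form in which they are used in \cite{BKLP}.
\begin{itemize}
\item There is an $\AC$ family $g_s\colon\{0,1\}^s\to\{0,1\}$ that accepts all strings with at least $2s/3$ ones and rejects all strings with at most $s/3$ ones \cite{Ajtai}.
\item For every UHAT over $\{0,1\}$ and every $\varepsilon>0$ there is a constant $c$ with the following property. For all large $n$, one can fix at most $\varepsilon n$ letters so that the output depends on at most $c$ of the others \cite{Hahn}. Thus fixing at most $\varepsilon n+c$ letters forces the output.
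\end{itemize}
By \cite{Immerman}, the family $(g_s)$ is defined by an FO sentence $\xi$ with numerical predicates. Let $k\ge2$ bound their arities, counting the order among them.

\smallskip\noindent\emph{A second order.}
A member of $\cC$ is determined by its unary relations and the adjacency matrices of its binary relations. So there is a binary relation symbol for which the class of all submatrices of these adjacency matrices has growth that is not $2^{O(n)}$. This class contains one of the six families in Fact~\ref{f:tww}(b). In each family, the entries of the underlying permutation are first-order definable: depending on the family, they are the only $1$ of a row, the only $0$ of a row, or the first or last $1$ of a row or column.

For $s\ge2$, put $m=s^k$ and identify $[m]$ with $[s]^k$ in lexicographic order. Let $\sigma(i_1,\dots,i_k)=(i_k,\dots,i_1)$. Choose a member of $\cC$ in which a set $R$ of $m$ rows and a set $K$ of $m$ columns display the matrix of $\sigma$ from our family. By heredity, we may delete all elements outside $R\cup K$. The resulting structure has size $n$ with $m\le n\le2m$. Keep infinitely many values of $s$ for which these sizes are distinct, and use the corresponding structures as $\fA_n$. For all other lengths, choose $\fA_n\in\cC$ arbitrarily.

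With unary numerical predicates for $R$ and $K$, one FO formula defines the bijection that sends the $i$th element of $R$ to the $\sigma(i)$th element of $K$. Pulling back the order of $K$ defines a second order $\prec$ on $R$. We may thus regard $R$ as $[s]^k$, where $<$ compares digits starting from the first and $\prec$ compares digits starting from the last.

\smallskip\noindent\emph{Digits.}
Fix $a\in\{1,\dots,k\}$. The classes of the relation ``agree in digits $1,\dots,a$'' are $<$-intervals of $R$. The classes of ``agree in digits $a,\dots,k$'' are $\prec$-intervals. Both relations are therefore definable, using unary predicates that mark the first element of each interval. Now $x$ and $y$ agree in digit $a$ if and only if some $z\in R$ agrees with $x$ in digits $1,\dots,a$ and with $y$ in digits $a,\dots,k$. So agreement in digit $a$ is definable.

Represent $e\in[s]$ by $(e,\dots,e)$, and mark these elements with a unary predicate. Then ``digit $a$ of $x$ equals $e$'' is definable. A $k$-ary relation on $[s]$ is a subset of $R$, so it is given by a unary numerical predicate, and it is definable on the representatives. Relations of smaller arity are handled by padding. In particular, all numerical predicates of $\xi$ for length $s$ are definable on the representatives.

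\smallskip\noindent\emph{The language.}
Let $G_k(i_1,\dots,i_k)$ be the letter at position $(i_1,\dots,i_k)\in R$. For $a<k$, let
\[
G_a(i_1,\dots,i_a)=g_s\big(G_{a+1}(i_1,\dots,i_a,0),\dots,G_{a+1}(i_1,\dots,i_a,s-1)\big).
\]
Relativize $\xi$ to the representatives and substitute it into itself $k$ times. This gives one sentence, independent of $s$, that expresses $G_0=1$ at all chosen lengths. Its language $L$ is definable in $\FO(\Mon,\cC)$.

If $g_s$ outputs a bit $b$, then more than $s/3$ of its inputs equal $b$. By induction, if $G_0=b$, then at least $(s/3)^k=m/3^k$ letters equal $b$. Suppose that fewer than $m/3^k$ letters are fixed. Filling the remaining positions with $0$s gives $G_0=0$, and filling them with $1$s gives $G_0=1$. So membership in $L$ is not forced.

If a UHAT accepted $L$, then with $\varepsilon=3^{-k}/4$ we could force membership by fixing at most $\varepsilon n+c\le m/(2\cdot3^k)+c$ letters. For large $s$ this is less than $m/3^k$, a contradiction.
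\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:dom}]
Let $H_n\ge0$ bound $h$ on words of length $n$, and put $\lambda=H_n+3$. Unused pairs have $h=0$, so including them does not affect $h^*$.

Fix two slots $s,s'$. For $u=(i,s)$ and $v=(j,s')$, let position $i$ give position $j$ the score
\[
h(v)-\lambda^{-2b_1(u)-1}\cdot\lambda^{2a_1(v)}-\lambda^{-2b_2(u)-1}\cdot\lambda^{2a_2(v)}.
\]
This is an inner product of realizable registers at $i$ with realizable registers at $j$, because the four powers of $\lambda$ are static.

Call $v$ \emph{feasible} if $a_1(v)\le b_1(u)$ and $a_2(v)\le b_2(u)$. If $v$ is feasible, both subtracted terms lie in $(0,1/\lambda]$, so its score lies in $[h(v)-2/3,\,h(v))$. If $v$ is not feasible, one subtracted term is at least $\lambda$, so its score is at most $-3$. The values of $h$ are nonnegative integers. Hence, if slot $s'$ contains a feasible node, the selected node is feasible and has the largest value of $h$ among the feasible nodes of that slot.

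Read $h(v)$, $a_1(v)$ and $a_2(v)$ at the selected node. Test feasibility by two integer comparisons, and multiply $h(v)$ by the resulting bit. The maximum of these values over the $c$ choices of $s'$ is $h^*(u)$. Do this for each slot $s$, and multiply by a static bit to reset unused pairs to $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:comp}]
An induction on $q$ shows that the type of a permuted tuple is determined by the type of the original tuple and the permutation. We prove the lemma by another induction on $q$, for tuples of all lengths.

For $q=0$, every entry of $\bar x$ and every entry of $\bar y$ lie in distinct, homogeneous parts. So the two entries are different, and the binary relations between them are determined by their parts. All remaining atomic information is contained in the two types.

Now suppose that $\dist_t(\bar x,\bar y)>2^{q+1}$. The first component of $\tp^{q+1}_t(\bar x\bar y)$ is determined by the induction hypothesis. The second consists of the types $\tp^q_t(\bar x\bar yz)$, where $z$ is within distance $2^q$ of $\bar y$ or of $\bar x$.

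If $\dist_t(\bar y,z)\le2^q$, the triangle inequality gives $\dist_t(\bar x,\bar yz)>2^q$. So $\tp^q_t(\bar x\bar yz)$ is determined by $\tp^q_t(\bar x)$ and $\tp^q_t(\bar yz)$. As $z$ varies, the latter ranges exactly over the second component of $\tp^{q+1}_t(\bar y)$. The case $\dist_t(\bar x,z)\le2^q$ is symmetric, after permuting the tuple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ahat}]
We use Warren's bound \cite{Warren} in the form given in \cite{GJ}: if $M\ge N$, then $M$ real polynomials of degree at most $D$ in $N$ variables have at most $(8eDM/N)^N$ sign vectors in $\{-,0,+\}^M$.

The \emph{shape} of an AHAT lists its layers with their kinds, dimensions, masks and ReLU coordinates. There are countably many shapes. Fix one of them and a large length $n$. The behavior of an AHAT of this shape on words of length $n$ is specified by a vector $z\in\R^N$, with $N=O(n)$, that lists its affine maps, $f$, $\mathbf t$, and $p(0,n),\dots,p(n-1,n)$. Let $W$ be the set of words of length $n$ with exactly two $1$s.

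We partition $\R^N$ into cells, refining the partition once for each layer. The invariant is that, on each cell, every coordinate computed so far on every word of $W$ is a fixed polynomial in $z$, of degree bounded in terms of the shape alone. Initially there is one cell and the degree is $1$.

For a standard layer, split each cell according to the signs of the differences between the scores of $(i,j)$ and $(i,j')$, over all $w\in W$ and all $i,j,j'$. These are at most $n^5$ polynomials of bounded degree. On each new cell all sets $J_i$ are fixed, with or without a mask. The averages are then fixed linear combinations, so the outputs are again polynomials of bounded degree. For a ReLU layer, split according to the signs of its at most $n^3$ arguments. After the last layer, split according to the signs of the $|W|$ outputs.

By Warren's bound, each refinement multiplies the number of cells by at most $2^{O(n\log n)}$. The number of refinements is constant, and the accepted subset of $W$ is constant on each final cell. So AHATs of this shape accept only $2^{O(n\log n)}$ of the $2^{\binom n2}$ subsets of $W$.

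Enumerate all shapes and choose lengths $n_1<n_2<\cdots$ such that, at length $n_j$, some subset of $W$ is accepted by no AHAT of the $j$th shape. At that length, let $E(x,y)$ hold when $x<y$ and the word with $1$s exactly at $x$ and $y$ belongs to this subset. At all other lengths, let $E$ be empty. The language in the statement meets $W$ in the chosen subset at each length $n_j$, so no AHAT of any shape accepts it.
\end{proof}

\end{document}
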